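# A characterization of free subexponentiality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazra and Maulik proved that laws with regularly varying tails are free subexponential. We give a necessary and sufficient condition, valid for every law on the real line. A law on $[0,\infty)$ with finite variance is free subexponential exactly when it is long-tailed. In general, neither of the free and classical subexponential classes contains the other. On the half-line one convolution power decides the property. On the whole line the second and third powers together decide it, but the second alone does not. We also determine when a free regular infinitely divisible law is tail equivalent to its Lévy measure.

## 1. Introduction and results

Write $\bar\mu(x)=\mu((x,\infty))$. A probability measure $\mu$ with $\bar\mu>0$ is *free subexponential* if
$$\overline{\mu^{\boxplus n}}(x)\sim n\bar\mu(x)\qquad(x\to\infty)$$
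for every $n$. Hazra and Maulik define this on $[0,\infty)$ and treat laws on $\mathbb R$ by moving the negative mass to the origin. We use the displayed relation itself on $\mathbb R$. Our half-line statements cover their convention.

### Previous results

- Hazra and Maulik [H, Chapter 4], [HM] proved that a regularly varying tail implies free subexponentiality.
- Chakrabarty, Chakraborty and Hazra [CCH] proved that, under regular variation, a free regular infinitely divisible law is tail equivalent to its free Lévy measure.
- Kitagawa [K] compared, up to dilations and constants, the absolute tails of an arbitrary law and its free powers, and those of a freely infinitely divisible law and its Lévy measure. For the latter pair, [K] obtains asymptotic equivalence under *consistent variation*, meaning that the tail $T$ satisfies $\lim_{\delta\downarrow0}\limsup_{x\to\infty}T((1-\delta)x)/T(x)=1$.

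These conditions for equivalence are only sufficient. They force the tail to dominate a power of $x$, so they exclude the lognormal and Weibull laws. To our knowledge, no necessary and sufficient condition was known.

### New results

Let $G_\mu(z)=\int(z-s)^{-1}\mu(ds)$ and
$$\psi_\mu(z)=z^2G_\mu(z)-z=\int\frac{zs}{z-s}\,\mu(ds).$$
A *window* for a tail function $T$ is a function $y(x)>0$ with $y(x)=o(x)$ and $T(x\pm y(x))\sim T(x)$. This is the notion of insensitivity in [FKZ]. Throughout, we put
$$g(x)=x\sqrt{T(x)}.$$

**Theorem 1.** Let $\mu$ be a probability measure on $\mathbb R$ with $T=\bar\mu>0$, and let $\psi=\psi_\mu$. The following are equivalent.

- **(a)** $\mu$ is free subexponential.
- **(b)** $\overline{\mu^{\boxplus t}}\sim tT$ for every real $t>1$.
- **(c)** $\overline{\mu^{\boxplus t}}\sim tT$ for $t=2$ and $t=3$.
- **(d)** $\mu^{\boxplus t}$ is free subexponential for some $t>1$.
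- **(W)** $T$ has a window $y$ with $\psi(x+iy(x))=o(y(x))$.
- **(E)** With $z_x=x+ig(x)$, we have $\Im\psi(z_x)=o(g(x))$ and $T(x+\Re\psi(z_x))\sim T(x)$.

The window in (W) can be chosen with $g=o(y)$. If $\mu$ is carried by $[0,\infty)$, the following are also equivalent to (a).

- **(e)** $\overline{\mu^{\boxplus t}}\sim tT$ for one real $t>1$.
- **(R)** $T$ has a window $y$ with
$$x^2\int_0^\infty\frac{T(s)\,ds}{(x-s)^2+y(x)^2}=o(y(x)).$$

A freely infinitely divisible law $\lambda$ has Voiculescu transform
$$\phi_\lambda(z)=\gamma+\int\frac{1+sz}{z-s}\,\xi(ds),$$
with $\gamma$ real and $\xi$ a finite measure [BV]. Its Lévy measure is $\nu(ds)=(1+s^{-2})\xi(ds)$ on $\mathbb R\setminus\{0\}$. The law is *free regular* if all $\lambda^{\boxplus t}$, $t>0$, are carried by $[0,\infty)$. Equivalently [AHS, Theorem 4.2],
$$\phi_\lambda(z)=\eta+\int_{(0,\infty)}\frac{zs}{z-s}\,\nu(ds),\qquad \eta\ge0,\quad\int(1\wedge s)\,\nu(ds)<\infty .$$

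**Theorem 2.** Let $\lambda$ be freely infinitely divisible with $T=\bar\nu>0$ on $(0,\infty)$, and let $\psi=\phi_\lambda$. The following are equivalent:

- $\lambda$ is free subexponential;
- $\overline{\lambda^{\boxplus t}}\sim tT$ for all $t>0$;
- $\overline{\lambda^{\boxplus t}}\sim tT$ for $t=1$ and $t=2$;
- (W) holds;
- (E) holds.

If $\lambda$ is free regular, these are also equivalent to (R), to $\bar\lambda\sim\bar\nu$, and to free subexponentiality of $\nu|_{(1,\infty)}/\bar\nu(1)$.

The last statement is the free counterpart of the Embrechts–Goldie–Veraverbeke theorem [EGV].

**Theorem 3.** There is a law $\mu$ on $\mathbb R$ with $\overline{\mu\boxplus\mu}\sim2\bar\mu$ that is not free subexponential.

Recall that $\mu$ is *long-tailed* if $\bar\mu(x+1)\sim\bar\mu(x)$.

**Corollary 4.** Let $\mu$ be a law on $\mathbb R$ with $T=\bar\mu>0$.

1. If $T$ is consistently varying, then $\mu$ is free subexponential, whatever its left tail.
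2. If $\mu$ has a finite nonzero mean and $T(x)=O(x^{-2})$, then $\mu$ is free subexponential if and only if it is long-tailed. In particular, lognormal laws and Weibull laws of shape less than $1$ are free subexponential.
3. On $[0,\infty)$, some free subexponential laws are not classically subexponential. Conversely, for every $L(x)\to\infty$, some classically subexponential law on $[0,\infty)$ with $T(x)=O(L(x)x^{-2})$ is not free subexponential. Thus the bound $O(x^{-2})$ in part 2 is optimal.
4. If $\mu$ has mean zero, finite variance and $T(x)=o(x^{-4})$, then $\mu$ is free subexponential if and only if $T(x+1/x)\sim T(x)$. Thus the centred Laplace law is free subexponential. The standard normal law instead satisfies $\overline{\mu^{\boxplus t}}\sim te^{t-1}\bar\mu$.

The proof rescales the subordination equation near distant points of the real axis. Sufficiency follows from counting mass across a spectral gap. For necessity, tail equivalence produces a solution of the rescaled equation whose boundary measure is unchanged, and a rigidity lemma shows that this solution is affine.

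## 2. A common framework

We prove Theorems 1 and 2 together. Put $F_\mu=1/G_\mu$ and $B_\mu(z)=z-F_\mu(z)$, so that
$$B_\mu=\frac{\psi_\mu}{1+\psi_\mu/z},\qquad \psi_\mu=\frac{B_\mu}{1-B_\mu/z}.\tag{1}$$
For $\theta>0$ we use the following notation, with $T=\bar\nu$ in both cases.

| Case | $\lambda_\theta$ | $c_\theta$ | $\nu$ | $\psi$ | $\beta$ | $\sigma(ds)$ |
|---|---|---|---|---|---|---|
| (P) | $\mu^{\boxplus(1+\theta)}$ | $1+\theta$ | $\mu$ | $\psi_\mu$ | $B_\mu$ | $s^2\mu(ds)$ |
| (ID) | $\lambda^{\boxplus\theta}$ | $\theta$ | Lévy measure | $\phi_\lambda$ | $\phi_\lambda$ | $(1+s^2)\xi(ds)$ |

Let $(S_\theta)$ denote the statement $\bar\lambda_\theta\sim c_\theta T$. The *positive case* means that $\mu$ is carried by $[0,\infty)$, or that $\lambda$ is free regular.

The function $\beta_\theta=B_{\lambda_\theta}/c_\theta$ satisfies
$$\beta_\theta=\beta\circ\omega,\qquad\omega(z)=z-\theta\beta_\theta(z),\qquad z\in\mathbb C^+,\tag{2}$$
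and $\omega(iy)\sim iy$ as $y\to\infty$. In case (P) this is the subordination theorem of [BB]: $F_{\mu^{\boxplus t}}=F_\mu\circ\omega$ and $t\omega-(t-1)F_\mu(\omega)=z$. In case (ID), $\omega=F_{\lambda_\theta}$, and (2) is the identity $\omega+\theta\phi_\lambda(\omega)=z$ of [BV]. Equation (2) is the characteristic form of the complex Burgers equation; compare [BN].

Let $\mathcal N$ be the class of analytic functions $b$ on $\mathbb C^+$ with $\Im b\le0$. It contains $\psi,\beta,\beta_\theta$. Each $b\in\mathcal N$ has a unique representation
$$b(\zeta)=d-a\zeta+\int\Big(\frac1{\zeta-r}+\frac r{1+r^2}\Big)\rho(dr),\qquad d\in\mathbb R,\ a\ge0 .$$
We call $\rho$ *the measure of $b$*. We use these standard facts:

- $b(\zeta)/\zeta\to-a$ as $\zeta\to\infty$ nontangentially.
- If $b$ takes a real value, it is constant.
- A sequence in $\mathcal N$ that is bounded along a sequence of points converging in $\mathbb C^+$ has a locally uniformly convergent subsequence.
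- Locally uniform convergence implies vague convergence of the measures.

We also use a uniqueness statement.

**(U)** For $b\in\mathcal N$ and $\zeta\in\mathbb C^+$, the equation $u+\theta b(u)=\zeta$ has at most one solution in $\mathbb C^+$.

Indeed, $u\mapsto\zeta-\theta b(u)$ maps $\mathbb C^+$ into $\{\Im u\ge\Im\zeta\}$, so it has at most one fixed point by the Schwarz lemma.

In both cases $\sigma(ds)=s^2\nu(ds)$ on $(0,\infty)$ and $\psi'(z)=-\int(z-s)^{-2}\sigma(ds)$. Put
$$I(x,y)=\int\frac{\sigma(ds)}{(x-s)^2+y^2}=-\frac{\Im\psi(x+iy)}y .$$
This is nonincreasing in $y$ and bounds $|\psi'(x+iy)|$. Hence
$$|\psi(x+iv)-\psi(x+iy)|\le(v-y)I(x,y)\qquad(v\ge y).\tag{3}$$
Since $I(x,y)\le|\psi(x+iy)|/y$, it follows that
$$|\psi(x+iy)|/y\ \text{ is nonincreasing in } y.\tag{4}$$
Dominated convergence gives
$$\psi(x+i\delta x)=o(x)\qquad\text{for each fixed }\delta>0.\tag{5}$$
Finally, the definition of $I$ gives
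$$\nu([x-v,x+v])\le\frac{v^2+y^2}{(x-v)^2}\,I(x,y)\qquad(0<v<x).\tag{6}$$

## 3. Local tail comparison

Let $J$ be an interval with compact closure in $(0,\infty)$. A superscript $J$ refers to the model with
$$\psi^J(z)=\psi(z)-\int_J\frac{zs}{z-s}\,\nu(ds).$$
In case (P) this moves the mass of $J$ to the origin. In case (ID) it deletes that mass from the Lévy measure.

**Lemma 5.** $\ \bar\lambda^J_\theta\le\bar\lambda_\theta\le\bar\lambda^J_\theta+c_\theta\nu(J)$.

*Proof.* We use the usual order and rank inequalities [BV, §3]. If $Y$ is self-adjoint and $P\ge0$ has support projection of trace at most $q$, then $\bar\mu_Y\le\bar\mu_{Y+P}\le\bar\mu_Y+q$.

In case (ID), $\lambda_\theta=\lambda_\theta^J\boxplus\Pi$, where $\Pi$ is compound free Poisson with jump measure $\theta\nu|_J$. The law $\Pi$ is the weak limit of laws of sums of $N$ free positive operators, each with support of trace $\theta\nu(J)/N$ [NS, Lecture 12]. So $\Pi$ is carried by $[0,\infty)$ and $\bar\Pi(0)\le\theta\nu(J)$. The claim follows.

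In case (P), put $t=1+\theta$ and first assume $\mu$ has compact support. Let $X$ have law $\mu$ in $(M,\tau)$, and let $p$ be a projection free from $X$ with $\tau(p)=1/t$. Then $tpXp$ has law $\mu^{\boxplus t}$ in $(pMp,t\tau)$ [NS, Lecture 14]. Apply the inequalities with $P=tpX1_J(X)p$ and $Y=tpXp-P$. The support of $P$ has $t\tau$-trace at most $t\mu(J)$. For general $\mu$, truncate and use the weak continuity of $\mu\mapsto\mu^{\boxplus t}$, which follows from [BV, Proposition 5.7]. ∎

The next lemma is a form of exact separation. For related results see [BS] and [BBH].

**Lemma 6.** Let $w>0$ lie outside the support of $\nu$. In case (P) assume $G_\mu(w)>0$. Put $H(u)=u+\theta\beta(u)$. If $H'(w)>0$, then
$$\bar\lambda_\theta(H(w))=c_\theta T(w).$$

*Proof.* For a law $\alpha$, the function $A_\alpha(z)=\int\arg(z-s)\,\alpha(ds)$ is the imaginary part of a primitive of $G_\alpha$. In case (P) put
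$$U=(1+\theta)A_\mu-\theta\arg F_\mu .$$
This is the imaginary part of a primitive of $G_\mu H'$. In case (ID) put
$$U(u)=\arg u+\theta\int\Im k(u,s)\,\sigma(ds),\qquad k(u,s)=\frac1{s^2}\Big[\log\Big(1-\frac su\Big)+\frac s{u-s}\Big],$$
with $k(u,0)=1/(2u^2)$. We have $|\Im k|\le C/(|u|^2+s^2)$ for $u$ in a nontangential cone, and also for $u$ near $w$ and $s\in\operatorname{supp}\sigma$. Since $\partial_uk=-u^{-1}(u-s)^{-2}$, this $U$ is the imaginary part of a primitive of $H'(u)/u$.

Now $H\circ\omega$ is the identity, and $G_{\lambda_\theta}$ equals $G_\mu\circ\omega$ in case (P) and $1/\omega$ in case (ID). Thus $A_{\lambda_\theta}-U\circ\omega$ is constant. Both terms tend to $\pi/2$ along the imaginary axis, so
$$A_{\lambda_\theta}=U\circ\omega .$$

For small $v>0$, the point $z_v=H(w+iv)=H(w)+ivH'(w)+O(v^2)$ lies in $\mathbb C^+$, and $\omega(z_v)=w+iv$ by (U). Hence $G_{\lambda_\theta}(z_v)$ stays bounded, so $\lambda_\theta$ has no atom at $H(w)$. Letting $v\downarrow0$ gives
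$$\pi\bar\lambda_\theta(H(w))=\lim_{v\downarrow0}U(w+iv)=\pi c_\theta T(w).\qquad∎$$

A *scale* is a sequence $(x_n,y_n)$ with $x_n\to\infty$ and $0<y_n=o(x_n)$. Write
$$z_n(\zeta)=x_n+y_n\zeta,\qquad b_n=\psi\circ z_n/y_n .$$
The measure of $b_n$ is $\rho_n=y_n^{-2}\sigma(z_n(\cdot))$. We say that the scale *has limit $b$* if $b_n\to b$ locally uniformly on $\mathbb C^+$. In that case $\beta\circ z_n/y_n\to b$ as well, by (1). If $\rho$ is the measure of $b$, then
$$(x_n/y_n)^2\,\nu(z_n(\cdot))\to\rho\quad\text{vaguely}.\tag{7}$$

**Lemma 7.** Suppose a scale has limit $b$, with measure $\rho$.

(i) If $r_1<r<r_2$, $\rho([r_1,r_2])=0$ and $1+\theta b'(r)>0$, then for large $n$
$$c_\theta T(z_n(r_2))\le\bar\lambda_\theta\big(z_n(r+\theta b(r))\big)\le c_\theta T(z_n(r_1)).$$

(ii) If $\theta|\Im b(i)|<1$, then $\psi_{\lambda_\theta}\circ z_n/(c_\theta y_n)$ converges to the unique $f_\theta\in\mathcal N$ satisfying
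$$f_\theta(\zeta)=b(\zeta-\theta f_\theta(\zeta)).\tag{8}$$
Moreover, $c_\theta^{-1}(x_n/y_n)^2\lambda_\theta(z_n(\cdot))$ converges vaguely to the measure of $f_\theta$.

*Proof.* (i) Take $J=J_n=z_n((r_1,r_2])$. Since $\rho_n([r_1,r_2])\to0$, the functions $b_n^J=\psi^J\circ z_n/y_n$ also converge to $b$ on $\mathbb C^+$. They extend analytically to $\Omega=(\mathbb C\setminus\mathbb R)\cup(r_1,r_2)$. On each compact subset of $\Omega$,
$$|(b_n^J)'|\le C\int\frac{\rho_n(du)}{1+u^2}=C|\Im b_n(i)| .$$
By Vitali's theorem they converge locally uniformly on $\Omega$. By (1), so do the functions $\beta^J\circ z_n/y_n$. In case (P) we also get $zG_{\mu^J}(z)\to1$ at the points $z=z_n(\zeta)$, locally uniformly on $\Omega$.

Thus $(H^J(z_n(\zeta))-x_n)/y_n\to\zeta+\theta b(\zeta)$ near $r$, together with derivatives. For large $n$ there is therefore an interior point $w_n$ of $J_n$ that satisfies the hypotheses of Lemma 6 for the modified model, with $H^J(w_n)=z_n(r+\theta b(r))$. That lemma gives
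$$\bar\lambda^J_\theta\big(z_n(r+\theta b(r))\big)=c_\theta T(z_n(r_2)).$$
Now apply Lemma 5.

(ii) The points $u_n=i+\theta\beta(z_n(i))/y_n$ converge in $\mathbb C^+$. By (2) and (U), $\beta_\theta(z_n(u_n))=\beta(z_n(i))$. So the sequence $\beta_\theta\circ z_n/y_n$ is relatively compact in $\mathcal N$. Each limit point solves (8) by (2), and the solution is unique by (U). By (1), $\psi_{\lambda_\theta}\circ z_n/(c_\theta y_n)$ has the same limit. The last assertion follows as in (7). ∎

If $y=y(x)=o(x)$ and $\psi(x+iy)=o(y)$, then every scale $(x_n,y(x_n))$ has limit $0$. Lemma 7(i) with $r=0,\pm1$ gives, for large $x$,
$$c_\theta T(x+y)\le\bar\lambda_\theta(x)\le c_\theta T(x-y),\qquad
\bar\lambda_\theta(x+y)\le c_\theta T(x)\le\bar\lambda_\theta(x-y).\tag{9}$$
The same holds along a sequence of values of $x$. In particular, **(W) implies $(S_\theta)$ for every $\theta>0$.**

## 4. Rigidity

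**Lemma 8.** Let $b\in\mathcal N$ have measure $\rho$ with $\rho((0,\infty))<\infty$.

(i) If $f_\theta=b$ solves (8) for some $\theta>0$, then $b$ is a real constant.

(ii) If (8) has solutions $f_1,f_2\in\mathcal N$ for $\theta=1,2$, both with measure $\rho$, then $\rho=0$.

*Proof.* (i) Suppose $b$ is not a real constant, so that $\Im b<0$. Iterating (8) gives
$$b(\zeta-j\theta b(\zeta))=b(\zeta)\qquad(j\in\mathbb N).$$
The functions $u\mapsto b(ju)$ are therefore bounded along the points $i/j-\theta b(i)$, which converge in $\mathbb C^+$. Let $f$ be a subsequential limit. For $\zeta\in\mathbb C^+$ and $m>0$, evaluation at $(\zeta-\lfloor mj\rfloor\theta b(\zeta))/j$ gives
$$f(-m\theta b(\zeta))=b(\zeta).$$
So $f$ is constant on a ray, hence constant, and then $b$ is constant. The measure of a nonreal constant is a positive multiple of Lebesgue measure. This contradicts $\rho((0,\infty))<\infty$.

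(ii) Let $-a$ and $-a_\theta$ be the linear coefficients of $b$ and $f_\theta$, and put $\Lambda=1+\theta a_\theta$. Letting $\zeta\to i\infty$ in (8) gives $a_\theta=a\Lambda$. Hence $\theta a<1$ and $\Lambda=(1-\theta a)^{-1}$.

*Suppose $a=0$.* Then $f_1=b+\delta$ with $\delta$ real. Put $f(\zeta)=f_1(\zeta-\delta)+\delta$ and $u=\zeta-f(\zeta)$. Equation (8) at $\zeta-\delta$ gives $b(u)=f(\zeta)-\delta$, that is, $f_1(u)=f(\zeta)$. Equation (8) at $u$ then gives $f(\zeta)=b(\zeta-2f(\zeta))$. By (U), $f=f_2$. Hence $\rho$ is invariant under translation by $\delta$. If $\delta\ne0$, the finiteness of $\rho((0,\infty))$ forces $\rho=0$. If $\delta=0$, apply (i).

*Suppose $a>0$ and $\rho\ne0$.* Fix $\theta\in\{1,2\}$. Since $\Lambda>1$, there are a real $m$ and a function $V\in\mathcal N$, with measure $\rho$ and no linear term, such that
$$b=-a(\zeta-m)+V,\qquad f_\theta=-a\Lambda(\zeta-m)+V .$$
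Put
$$\chi(\zeta)=\zeta-\theta f_\theta(\zeta),\qquad
\kappa=\frac\theta{\Lambda-\Lambda^{-1}}=\frac{1-\theta a}{a(2-\theta a)},\qquad Q=\zeta-m-\kappa V .$$
Then $\chi-m=\Lambda(\zeta-m)-\theta V$, and (8) yields
$$V\circ\chi=\Lambda^{-1}V,\qquad Q\circ\chi=\Lambda Q .$$
The iterates of $\zeta$ under $\chi$ are therefore
$$\zeta_j=m+\Lambda^jQ(\zeta)+\kappa\Lambda^{-j}V(\zeta).$$
Since $\Im Q>0$, they tend to infinity nontangentially, and $\zeta_jV(\zeta_j)\to Q(\zeta)V(\zeta)$. In particular,
$$\int\frac{(\Im\zeta_j)^2}{|\zeta_j-r|^2}\,\rho(dr)=\Im\zeta_j\,|\Im V(\zeta_j)|$$
is bounded. By Fatou's lemma, $M=\rho(\mathbb R)$ is finite. Since $V(\zeta_j)\to0$, we get $V(\zeta)=\int(\zeta-r)^{-1}\rho(dr)$, and so $\zeta_jV(\zeta_j)\to M$. Therefore
$$V(\zeta)\big(\zeta-m-\kappa V(\zeta)\big)=M\qquad(\zeta\in\mathbb C^+).$$
This says that $\rho/M$ is a semicircle law of variance $\kappa M$. So $\rho$ determines $\kappa$. But the formula for $\kappa$ gives different values at $\theta=1$ and $\theta=2$, a contradiction. ∎

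## 5. Necessity

We first record an estimate for the positive case. With $\eta=0$ in case (P), integration by parts gives
$$\psi(z)=\eta+z^2\int_0^\infty\frac{T(s)\,ds}{(z-s)^2}.\tag{10}$$
For $z=x+iy$ put $\Phi(x,y)=\eta+x^2\int_0^\infty T(s)|z-s|^{-2}ds$.

**Lemma 9.** In the positive case, for $0<y\le x$,
$$\tfrac12|\psi(z)|\le\Phi(x,y)\le3|\psi(z)|+9g(x)^2/y,\qquad \Phi(x,y)\ge\tfrac12\int_0^xT .$$

*Proof.* Both lower bounds for $\Phi$ are immediate. For the upper bound, let $\psi_0(z)=\eta+\int_{(0,x]}\frac{zs}{z-s}\nu(ds)$. Since $|s/(z-s)|\le|z|/y$ for real $s$, we have $|\psi-\psi_0|\le2g(x)^2/y$. The numbers $1/(z-s)$, $0\le s\le x$, lie in one closed quadrant. Hence
$$\sqrt2\,|\psi_0(z)|\ge\eta+x\int_{(0,x]}\frac{s\,\nu(ds)}{|z-s|}.$$
For $s\le x$,
$$\int_0^s\frac{dr}{|z-r|^2}\le2\int_0^s\frac{dr}{(x+y-r)^2}\le\frac{2s}{x|z-s|}.$$
For $s>x$ the integral on the left is at most $\pi/y$. Integrating against $\nu$ gives $\Phi\le2\sqrt2|\psi_0|+\pi g(x)^2/y$, and the claim follows. ∎

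**Proposition 10.** Assume either $(S_1)$ and $(S_2)$, or the positive case and $(S_\theta)$ for one $\theta>0$. Then (W) holds with a window satisfying $g=o(y)$.

*Proof.* Under the first hypothesis put $\theta=1$. Let $\varepsilon_0=1/(4\theta)$. Call a scale *admissible* if
$$y_n\ge g(x_n),\qquad|\psi(x_n+iy_n)|\le\varepsilon_0y_n .$$
Every admissible scale has a subsequence with a limit. In Steps 1–3, let $b$ be the limit of an admissible scale, and let $\rho$ be its measure.

**Step 1: $b(\zeta)=d-a\zeta$ with $d$ real and $0\le a\le\varepsilon_0$.**

We have $|b(i)|\le\varepsilon_0$, so it suffices to show $\rho=0$. Since $(x_n/y_n)^2T(x_n)\le1$, (7) gives $\rho((0,\infty))\le1$. It also shows that $(x_n/y_n)^2T(z_n(r))$ is bounded for each real $r$.

Under the first hypothesis, for $j=1,2$ and $r<r'$,
$$c_j^{-1}\lambda_j\big(z_n((r,r'])\big)=\nu\big(z_n((r,r'])\big)+o\big(T(z_n(r))\big).$$
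By Lemma 7(ii), both $f_1$ and $f_2$ have measure $\rho$. Lemma 8(ii) gives $\rho=0$.

Under the second hypothesis, Lemma 9 gives
$$\tfrac12\int_0^{x_n}T\le\Phi(x_n,y_n)=O(y_n).\tag{11}$$
The law $\lambda_\theta$ is carried by $[0,\infty)$; in case (P) this follows from the compression formula used in Lemma 5. Put $\Delta=\bar\lambda_\theta/c_\theta-T$. Given $\delta>0$, take $M$ large enough that $|\Delta|\le\delta T$ on $[M,\infty)$. Fix $\zeta\in\mathbb C^+$ and put $z=z_n(\zeta)$. The distances $|z-s|$ and $|z_n(i)-s|$ are comparable uniformly in $s$. Hence (10) and (11) give
$$\frac{\psi_{\lambda_\theta}(z)}{c_\theta}-\psi(z)
=z^2\int_0^\infty\frac{\Delta(s)\,ds}{(z-s)^2}-\eta
=\int_0^M\Delta-\eta+o(1)+O(\delta y_n),\tag{12}$$
where the constant in the last term does not depend on $\delta$ or $M$.

If $\int_0^\infty T=\infty$, then $y_n\to\infty$ by (11). If $\int_0^\infty T<\infty$, then $\liminf y_n>0$ by (11), and $\lambda_\theta$ has finite mean by $(S_\theta)$. In this case, letting $z\to i\infty$ in (2) and using (1) and (10) gives $\int_0^\infty\Delta=\eta$.

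In either case (12) is $o(y_n)$, since $\delta$ may be taken arbitrarily small and $M$ arbitrarily large. So $f_\theta=b$, and $b$ is a real constant by Lemma 8(i).

**Step 2: if $b$ has no zero in $[r,r']$, then $T(z_n(r))\sim T(z_n(r'))$.**

By compactness it suffices to prove this on a neighbourhood of each $r_0$ with $b(r_0)\ne0$. Note that $1+\theta b'=1-\theta a>0$.

If $b(r_0)>0$, choose $u<r_2<r_0$ with $u^*=u+\theta b(u)>r_0$. Lemma 7(i) and $(S_\theta)$ give $T(z_n(u^*))\ge(1-o(1))T(z_n(r_2))$. By monotonicity the claim holds on $[r_2,u^*]$.

If $b(r_0)<0$, choose $r_0<r_1<u$ with $u^*<r_0$. Then $T(z_n(u^*))\le(1+o(1))T(z_n(r_1))$, and the claim holds on $[u^*,r_1]$.

**Step 3: $a=0$.**

Suppose $a>0$. Then $I(x_n,Ky_n)\to a$ for every $K>0$. Choose $Y_n$ with $I(x_n,Y_n)=a/2$. Then $Y_n/y_n\to\infty$, and $Y_n=o(x_n)$ by (5). We claim that, for some $K$ and all large $n$,
$$T(x_n-2v)\le2T(x_n-v)\qquad(Ky_n\le v\le2Y_n).\tag{13}$$

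Otherwise, along a subsequence, the inequality fails at points $v_n\le2Y_n$ with $v_n/y_n\to\infty$. By (4), the scale $(x_n,v_n)$ is admissible. By Step 1 a further subsequence has a limit $d'-a'\zeta$, and
$$a'=\lim I(x_n,v_n)\ge\liminf I(x_n,2Y_n)\ge a/8 .$$
By (4) again, $|d'-ia'\delta|\le\varepsilon_0\delta$ for every $\delta>0$, so $d'=0$. Step 2 on $[-2,-1]$ now gives $T(x_n-2v_n)\sim T(x_n-v_n)$, a contradiction. This proves (13), which remains true when $K$ is increased.

Put $v=Ky_n$ and split the integral defining $I(x_n,v)$. The region $|s-x_n|\ge2Y_n$ contributes at most $\frac54I(x_n,Y_n)=5a/8$.

Divide the remaining region into $|s-x_n|<v$ and the shells $2^{j-1}v\le|s-x_n|<2^jv$, $j\ge1$. By (13), each shell that meets this region has $\nu$-mass at most $2^jT(x_n-v)$. So this region contributes at most
$$(1+o(1))\frac{x_n^2T(x_n-v)}{v^2}\Big(1+\sum_{j\ge1}2^j4^{1-j}\Big)\le\frac{5+o(1)}{K^2}.$$
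Here we used $x_n^2T(x_n-v)\le y_n^2+o(y_n^2)$, which follows from admissibility, (7) and $\rho=0$. Thus $a\le5a/8+5/K^2$ for all large $K$, a contradiction.

**Step 4: construction of the window.**

For $0<\varepsilon\le\min(1,\varepsilon_0)$, let $y_\varepsilon(x)$ be the least $y\ge\varepsilon^{-1/4}g(x)$ with $|\psi(x+iy)|\le\varepsilon y$. By (5) it exists for large $x$ and is $o(x)$. We claim that
$$\limsup_{x\to\infty}\frac{T(x-y_\varepsilon(x))-T(x+y_\varepsilon(x))}{T(x)}\le2\sqrt\varepsilon .\tag{14}$$
At points where $y_\varepsilon=\varepsilon^{-1/4}g$, this follows from (6) with $v=y=y_\varepsilon$. At all other points, $|\psi(x+iy_\varepsilon)|=\varepsilon y_\varepsilon$. Along such points every limit of the admissible scale $(x_n,y_\varepsilon(x_n))$ is one of the constants $\pm\varepsilon$, by Steps 1 and 3. The ratio in (14) then tends to zero by Step 2.

Finally, take $y(x)=y_{\varepsilon(x)}(x)$, where $\varepsilon(x)$ is a step function tending to zero sufficiently slowly. ∎

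## 6. Proof of Theorems 1 and 2

By (9) and Proposition 10, the following are equivalent:

- (W);
- (W) with $g=o(y)$;
- $(S_\theta)$ for all $\theta>0$;
- $(S_1)$ and $(S_2)$;
- in the positive case, $(S_\theta)$ for one $\theta>0$.

In Theorem 1 the implications (b)$\Rightarrow$(a)$\Rightarrow$(c) are trivial. Three points remain.

**Free subexponentiality of $\lambda_\theta$.** We have $\lambda_\theta^{\boxplus n}=\lambda_{\theta'}$ with $c_{\theta'}=nc_\theta$. So (W) implies that every $\lambda_\theta$ is free subexponential.

Conversely, suppose one $\lambda_\theta$ is free subexponential. Case (P), applied to this law, gives a window $y$ for $\bar\lambda_\theta$ with $\psi_{\lambda_\theta}(x+iy)=o(y)$. By (1) and (2), the point $u=\omega(x+iy)$ satisfies $u=x+iy+o(y)$ and $\psi(u)=o(y)$. By compactness in $\mathcal N$, every scale $(x_n,y(x_n))$ has limit $0$. Thus $\psi(x+iy)=o(y)$. The second half of (9) gives $(S_\theta)$, so $y$ is also a window for $T$, and (W) holds.

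**Condition (R).** The left side of (R) is bounded away from zero, so (R) forces $y\to\infty$. Hence (R) says exactly that $\Phi(x,y)=o(y)$ for some window. By Lemma 9, this implies (W) and follows from (W) with $g=o(y)$.

Condition (R) is unchanged if $T$ is replaced by a positive tail that is locally integrable on $[0,\infty)$ and asymptotic to a positive multiple of $T$. Indeed, the two integrals over $[M,\infty)$ are comparable for large $M$, and the two integrals over $[0,M]$ are both of order $x^{-2}$. With Theorem 1, this gives the last equivalence in Theorem 2.

**Condition (E).** Put $D(x)=\Re\psi(z_x)$ and $\iota(x)=I(x,g(x))$. The first half of (E) says that $\iota\to0$. By (3),
$$|\psi(x+iv)-D(x)|\le v\,\iota(x)\qquad(v\ge g(x)).\tag{15}$$

Suppose (W) holds with $g=o(y)$. Splitting the integral at $|s-x|=y$ gives
$$\iota(x)\le\frac{(x+y)^2\,\nu((x-y,x+y))}{x^2T(x)}+2I(x,y)\to0 .$$
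Then $D=o(y)$ by (15), and (E) follows.

Conversely, assume (E). By (5) and (15), $D(x)=o(x)$. Put $\ell=g+|D|$. We claim that $K\ell$ is a window for each fixed $K>0$. It suffices to check this along two kinds of sequences $x_n\to\infty$.

If $D(x_n)=O(g(x_n))$, the claim follows from (6) with $y=g(x_n)$, since $\iota\to0$.

If $g(x_n)=o(|D(x_n)|)$, put $y_n=|D(x_n)|$. We may assume that $D(x_n)$ has a constant sign $e=\pm1$. By (15), this scale has the constant limit $e$. Fix a real $r$ and put $x_n'=z_n(r)$. By (7), $g(x_n')=o(y_n)$. So (15) at $x_n'$ gives
$$D(x_n')=\psi(x_n'+iy_n)+o(y_n)=(e+o(1))y_n .$$
By (E) and monotonicity, $T(z_n(r+e/2))\sim T(z_n(r))$. Finitely many applications prove the claim.

Now take $y(x)=K(x)\ell(x)$ with $K(x)\to\infty$ sufficiently slowly. This is a window, and (15) gives (W). ∎

## 7. Proof of Theorem 3

Let $\rho(dr)=\pi^{-1}\sqrt{-r}\,dr$ on $(-\infty,0)$. Put
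$$p_k=2^{-k^2},\qquad X_k=2^{k^3},\qquad Y_k=X_k\sqrt{p_k}.$$
Define $L_k$ and $q_k$ by
$$1+\frac2{3\pi}L_k^{3/2}=\frac{p_{k-1}}{p_k},\qquad q_k=2\sqrt{p_k}\Big(\frac{2\sqrt{L_k}}\pi-\frac14\Big).$$
Then $L_k\asymp2^{4k/3}$ and $q_k\asymp2^{2k/3-k^2/2}$.

Let $\mu_k$ be the image of $p_k\rho|_{[-L_k,0]}$ under $r\mapsto X_k+Y_kr$. It has mass $p_{k-1}-p_k$. For large $k_0$, let $\mu$ be $\sum_{k\ge k_0}(\mu_k+q_k\delta_{-X_k})$ plus an atom at zero that makes the total mass one. For large $k$ and $|Y_kr|\le X_k/2$,
$$T(X_k+Y_kr)=p_k\Big(1+\frac2{3\pi}\min(r^-,L_k)^{3/2}\Big).\tag{16}$$
Thus $g(X_k)=Y_k$, and $T(X_k-Y_k)/T(X_k)=1+2/(3\pi)$. So no window satisfies $g=o(y)$. By Theorem 1, $\mu$ is not free subexponential.

We next compute $\psi$ near $X_k$. Let $z=X_k+Y_k\zeta$, where $\zeta\in\mathbb C^+$ may depend on $k$, with $|\zeta|=O(\Im\zeta)$ and $Y_k\zeta=o(X_k)$. Put
$$S_L(\zeta)=\frac\zeta\pi\int_0^L\frac{du}{\sqrt u\,(\zeta+u)}.$$
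Then $S_L(\zeta)=O(|\zeta|^{1/2})$ uniformly in $L$, and $S_L(\zeta)\to\sqrt\zeta$ as $L\to\infty$ for fixed $\zeta$. The contributions to $\psi(z)/Y_k$ are as follows:

- $\mu_k$ contributes $(z/X_k)^2\big(2\sqrt{L_k}/\pi-S_{L_k}(\zeta)\big)+O(p_{k-1}/\sqrt{p_k})$.
- The atom at $-X_k$ contributes $-\frac{2z}{z+X_k}\big(2\sqrt{L_k}/\pi-\frac14\big)$.
- The terms of smaller index contribute $O(X_{k-1}/Y_k)$.
- The terms of larger index contribute $O\big((p_k+\sum_{j>k}q_j)/\sqrt{p_k}\big)$.

All three error terms tend to zero. Also $z/X_k=1+\sqrt{p_k}\,\zeta$ and $L_kp_k\to0$. Therefore
$$\psi(z)/Y_k=\tfrac14-(1+o(1))S_{L_k}(\zeta)+o(1+|\zeta|).\tag{17}$$

We show that $\overline{\mu^{\boxplus2}}(x_n)\sim2T(x_n)$ for every sequence $x_n\to\infty$. After passing to a subsequence, there are three cases.

*Case 1: $x_n=X_k+Y_kr_n$, with $k=k_n$ and $r_n$ bounded.* By (17), the scale $(X_k,Y_k)$ has limit $b(\zeta)=\frac14-\sqrt\zeta$, whose measure is $\rho$. Note that $|\Im b(i)|<1$. The function $f_1(\zeta)=-\frac14-\sqrt\zeta$ solves (8) for $\theta=1$, because $\zeta-f_1(\zeta)=(\sqrt\zeta+\frac12)^2$. It also has measure $\rho$.

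Lemma 7(i) at $r=1$ gives $\overline{\mu^{\boxplus2}}(X_k+Y_k/4)=2p_k$ for large $k$. Lemma 7(ii) then gives
$$\frac{\overline{\mu^{\boxplus2}}(X_k+Y_kr)}{2p_k}\to1+\rho((r,\infty))$$
locally uniformly in $r$. Comparison with (16) proves the claim.

*Case 2: $x_n=X_k+Y_kr_n$, with $|r_n|\to\infty$ and $x_n/X_k\to1$.* Fix $\delta\in(0,1)$ and put $y_n=\delta|r_n|Y_k$. By (17), $\psi(x_n+iy_n)=o(y_n)$. By (9) and (16), the ratio $\overline{\mu^{\boxplus2}}(x_n)/(2T(x_n))$ eventually lies between $(1-\delta)^{3/2}$ and $(1+\delta)^{3/2}$. Let $\delta\downarrow0$.

*Case 3: $\inf_k|x_n/X_k-1|$ is bounded away from zero.* Since $L_kY_k=o(X_k)$, there is $\delta>0$ such that $T$ is eventually constant on $[(1-\delta)x_n,(1+\delta)x_n]$. By (5) there is $y_n=o(x_n)$ with $\psi(x_n+iy_n)=o(y_n)$. Apply (9). ∎

## 8. Proof of Corollary 4

**Part 1.** For a consistently varying tail, every positive $y=o(x)$ is a window. By (5), $y(x)=\delta(x)x$ satisfies (W) if $\delta(x)\to0$ sufficiently slowly.

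**Part 2.** Let $m$ be the mean, so that $\psi(z)-m=\int s^2(z-s)^{-1}\mu(ds)$. Let $z=x+iy$ with $0<y\le x$. The integral over $s\le x/2$ is $o(1)$, uniformly in $y$, by dominated convergence. For $s>x/2$ the integrand has modulus at most $s+2x^2/y$. Hence
$$\psi(x+iy)=m+o(1)+O(1/y).\tag{18}$$

If $\mu$ is long-tailed, it has a window tending to infinity, and (W) follows from (18). Conversely, suppose (W) holds and $y(x_n)$ is bounded along some $x_n\to\infty$. By (4), $\psi(x_n+iv)\to0$ for every sufficiently large fixed $v$. This contradicts (18). So $y\to\infty$, and $\mu$ is long-tailed.

**Part 3.** The first example is of a classical type; see [EG] and [FKZ]. Let $T=e^{-h}$ on $[0,\infty)$, where $h$ is continuous, $h(0)=0$, and $h$ has slope $1/n$ on $[a_n,a_{n+1}]$. Here
$$a_1=0,\qquad a_{n+1}=2a_n+(n+1)^2e^{h(a_n)}.$$
The law is long-tailed, and $h(x)\ge\sqrt x$ for large $x$. So it is free subexponential by part 2. For $a_n\le s\le a_{n+1}-a_n$ we have $h(s)+h(a_{n+1}-s)-h(a_{n+1})\le h(a_n)$. Hence
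$$\frac{\overline{\mu*\mu}(a_{n+1})}{T(a_{n+1})}\ge\frac{a_{n+1}-2a_n}{n}\,e^{-h(a_n)}\ge n,$$
and the law is not classically subexponential.

For the second example, choose a nondecreasing sequence $\ell_n\to\infty$ with $\ell_0=1$, $\ell_{n+1}\le2\ell_n$, and $\ell_n\le\inf_{x\ge2^n}L(x)$ for large $n$. Put $T=1$ on $(-\infty,1]$. Let $T$ decrease linearly from $\ell_n4^{-n}$ to $\ell_{n+1}4^{-n-1}$ on $[2^n,2^n+\sqrt{\ell_n}]$, and then stay constant until $2^{n+1}$.

Then $T(x)=O(L(x)x^{-2})$, the law is long-tailed, and $T(2x)\ge T(x)/16$. A long-tailed law with $T(x)=O(T(2x))$ is classically subexponential [G]. However, $g(2^n)=\sqrt{\ell_n}$ and $T(2^n+g(2^n))\le T(2^n)/2$. So no window satisfies $g=o(y)$, and the law is not free subexponential.

**Part 4.** Let $v$ be the variance. For fixed $\zeta\in\mathbb C^+$,
$$x\,\psi(x+\zeta/x)=\int\frac{xs^2}{x+\zeta/x-s}\,\mu(ds)\to v .$$
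Indeed, dominated convergence applies on $s\le x/2$, and the rest is $O\big(x^2\int_{s>x/2}s^2\mu(ds)\big)=o(1)$. So every scale $(x_n,1/x_n)$ has the constant limit $v$. For $t>1$, $\delta>0$ and large $x$, Lemma 7(i) gives
$$t\,T\Big(x-\frac{(t-1)v-\delta}x\Big)\le\overline{\mu^{\boxplus t}}(x)\le t\,T\Big(x-\frac{(t-1)v+\delta}x\Big).$$
By monotonicity and iteration, $T(x+c/x)\sim T(x)$ holds for one $c\ne0$ if and only if it holds for all real $c$. This proves the criterion. For the standard normal law, $T(x-c/x)/T(x)\to e^c$, and letting $\delta\downarrow0$ gives the last assertion. ∎
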